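\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\pf}{\noindent\textbf{Proof}. }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\title{Trapped modes over a sound-hard rough surface:\\ the sharp decay thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a sound-hard surface must approach a plane in order that it supports no trapped mode, that is, no square integrable solution of the Helmholtz equation. The results hold in every dimension $n\ge2$. If the surface is a graph of height $o(|x|^{-1/2})$, there is no trapped mode at any frequency, and no regularity or control of the slope is needed. The exponent is sharp: for each frequency we construct a real analytic graph of height $O(|x|^{-1/2})$ that traps a wave. If overhangs are allowed, the threshold is of a different nature. For a regular concave function $p$, roughness confined to a layer of thickness $e^{-p(|x|)}$ excludes trapped modes if and only if $\int_1^\infty p(r)r^{-2}dr=\infty$. The examples in this case are arrays of shrinking Helmholtz resonators.
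\end{abstract}

\section{Introduction}

Scattering by unbounded rough surfaces arises in outdoor acoustics, radar and diffractive optics. One of the first questions for such a problem is whether it has trapped modes, since they destroy uniqueness under any radiation condition. Over a sound-soft graph there are none, by a theorem of Rellich \cite{rellich}. The scattering problem is well posed for bounded Lipschitz graphs that are sound-soft \cite{cwm} or carry an absorbing impedance condition \cite{baden}. A sound-hard surface, which in two dimensions also models a perfect conductor in the TM polarization, behaves differently. Rellich's identity gives no sign, and periodic corrugations guide surface waves \cite{bs}. It is therefore natural to ask how fast a sound-hard surface has to flatten at infinity for trapped modes to be impossible. For Schr\"odinger operators the corresponding threshold is $|x|^{-1}$, by the theorem of Kato \cite{kato} and the example of von Neumann and Wigner \cite{vnw}. For sound-hard surfaces, to our knowledge, the question has remained open.

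A surface that is flat outside a compact set has no trapped modes, by reflection and Rellich's lemma. Fourier methods extend this to local perturbations and junctions of open waveguides, to non-convex sectors, and to exponentially decaying sources \cite{weder,hazard,bfht,vesalainen}. For Robin conditions on a flat boundary, see \cite{ek,ck,watanabe}. A smooth surface can also be flattened and treated by a variable coefficient version of Kato's theorem \cite{kt}. This needs the derivatives of the coefficients to decay like $|x|^{-1}$, so it stops at the exponent $1$ for a profile that oscillates on the scale of the wavelength. Three difficulties arise beyond that point. (i) Without control of the slope, the perturbation is not small in the energy norm. (ii) Waves that graze the surface make the boundary Green's function singular at the cut-off wavenumber. (iii) To construct a trapped mode, one has to cancel the radiation in a continuum of directions.

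We now set up the problem. Let $n=m+1\ge2$ and write $X=(x,y)\in\R^m\times\R$. Let $\Omega\subset\R^n$ be open and connected, and let $k>0$. A \emph{trapped mode} is a nonzero $u\in H^1(\Omega)$ such that
\begin{equation}\label{weak}
b_\Omega(u,\varphi):=\int_\Omega \nabla u\cdot\nabla\varphi-k^2u\varphi=0\qquad\mbox{for all }\varphi\in H^1(\Omega).
\end{equation}
Equivalently, $k^2$ is an eigenvalue of the Neumann Laplacian in $\Omega$. We may take $u$ to be real. For a bounded upper semicontinuous function $f$ we set $\Omega_f=\{y>f(x)\}$. This class includes step profiles and vertical cracks.

A \emph{gauge} is a continuous, increasing, concave function $p$ on $[0,\infty)$ such that $p(0)=0$ and $p(e^\tau)$ is convex in $\tau$. Gauges are subadditive. We put
$$I(p)=\int_1^\infty \frac{p(r)}{r^2}\,dr .$$
For example, $p(r)=\int_0^r\ln^{-\beta}(e^\beta+s)\,ds\sim r/\ln^\beta r$ is a gauge for $\beta>0$, and $I(p)=\infty$ exactly when $\beta\le1$.

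In this paper we answer the question for graphs and for general surfaces. Suppose first that $\Omega$ coincides with $\Omega_f$ outside a bounded set. We show that there is no trapped mode if
$$\limsup_{|x|\to\infty}|x|^{1/2}|f(x)|<c_nk^{-3/2},$$
where $c_n>0$ depends only on $n$ (Theorem \ref{thm-graph}). Conversely, every $k$ admits a trapped mode over some real analytic graph with $f=O(|x|^{-1/2})$ (Theorem \ref{thm-example}). Suppose next only that the boundary lies in the layer $|y|\le e^{-p(|x|)}$. Then there is no trapped mode if $I(p)=\infty$ (Theorem \ref{thm-general}). If $I(p)<\infty$, every $k$ admits a trapped mode for some such domain (Theorem \ref{thm-resonators}).

Several of the techniques have a history. The weighted commutator argument follows Froese and Herbst \cite{fh}, and the use of local parametrices in Carleman estimates follows Koch and Tataru \cite{kt}. The final Fourier step is a quasi-analytic form of the argument in \cite{weder,hazard,bfht}. The exponent $1/2$ is familiar from the scattering theory of potentials concentrated near a hyperplane \cite{dky}. The anisotropic shape of our first example is that of Ionescu and Jerison \cite{ij}; see also \cite{cuenin}. Cancelling finitely many radiation channels by a fixed point argument is due to Nazarov \cite{nazarov}. The reduction of a small resonant cavity to a monopole and a scalar resonance condition is carried out in \cite{az} for Helmholtz resonators and in \cite{lz} for arrays of slits. We prove the version that we need.

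Section \ref{sec-red} reduces the problem to a source problem in $\R^n$, and Section \ref{sec-abs} proves the two uniqueness theorems. Section \ref{sec-flat} describes the sources that do not radiate into a half-space. It is used for the constructions in Sections \ref{sec-graph} and \ref{sec-res}. We close with a short discussion.

All proofs are given for $k=1$. The general case follows from the scaling $X\mapsto kX$, which replaces a gauge $p$ by the gauge $p(\cdot/k)$. We write $\jp{x}=(1+|x|^2)^{1/2}$, and $\|\cdot\|$ is the norm of $L^2(\R^n)$.

\section{Reduction to a source problem}\label{sec-red}

Let $\delta(x)>0$ be continuous and tend to zero at infinity. In this section $u$ is a trapped mode, and we assume that
\begin{equation}\label{sandwich}
\{y>\delta(x)\}\subset\Omega\subset\{y>-\delta(x)\}\quad\mbox{outside a bounded set.}
\end{equation}
Extend $u$ by zero and put $W(x,y)=u(x,y)+u(x,-y)$. Let $K$ be a real radial fundamental solution of $\Delta+1$, multiplied by a radial cut-off which equals one near the origin and is supported in the unit ball. Then $(\Delta+1)K=\delta_0-\vartheta$ with $\vartheta\in C_c^\infty$. Define
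\begin{equation}\label{defZ}
\mathcal T=(\Delta+1)W,\qquad Z=\vartheta*W=W-K*\mathcal T,\qquad F=(\Delta+1)Z=\vartheta*\mathcal T .
\end{equation}
The function $Z$ is even in $y$ and belongs to $H^2(\R^n)$. Outside a large ball, $\mathcal T$ is supported in $|y|\le\delta(x)$. Hence, outside a larger ball, $F=0$ and $Z=u$ for $y>2$.

For $z\in\R^m$ let $Q_\rho=\{|x-z|<\rho,\ |y|<\rho\}$, and set
$$h=\sup_{|x-z|\le6}\delta(x),\qquad \Lambda=\Omega\cap\{y<h\},\qquad N_z=\|u\|_{H^1(\Omega\cap Q_5)} .$$
We take $|z|$ so large that $h\le1/2$ and $Q_6$ avoids the exceptional sets. Testing \eqref{weak} with $\chi^2u$, for a cut-off $\chi$, gives $N_z\le C\|u\|_{L^2(\Omega\cap Q_6)}$.

\begin{lem}\label{lem-layer}
If $\Omega$ coincides with $\Omega_f$ in $Q_6$, then $\|u\|_{H^1(\Lambda\cap Q_4)}\le Ch^{1/2}N_z$.
\end{lem}

\pf Truncate $f$ at the levels $\pm h$, which changes nothing in $Q_6$. In this proof $\Omega$ and $\Lambda$ refer to the truncated profile. The one-dimensional Sobolev inequality on vertical lines gives
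\begin{equation}\label{vertical}
\|\varphi\|_{L^2(\Lambda)}\le Ch^{1/2}\|\varphi\|_{H^1(\Omega)} .
\end{equation}
Let $\chi\in C_c^\infty(Q_5)$ equal one on $Q_4$. Then $v=\chi u$ satisfies
$$\int_\Omega\nabla v\cdot\nabla\varphi+v\varphi=\int_\Omega g_0\varphi+\mathbf g\cdot\nabla\varphi,\qquad g_0=2\chi u-\nabla\chi\cdot\nabla u,\quad \mathbf g=u\nabla\chi .$$
Let $v_0$ solve the same variational problem with $\Omega$ replaced by $\{y>h\}$. Since $\mathbf g\in H^1$, we have $\|v_0\|_{H^2}\le CN_z$, and we extend $v_0$ to $\R^n$ with the same bound. Subtraction gives
$$\int_\Omega\nabla(v-v_0)\cdot\nabla\varphi+(v-v_0)\varphi=\int_\Lambda(g_0-v_0)\varphi+(\mathbf g-\nabla v_0)\cdot\nabla\varphi .$$
Apply \eqref{vertical} to $\varphi$, $\mathbf g$ and $\nabla v_0$. The right side is then at most $Ch^{1/2}N_z\|\varphi\|_{H^1(\Omega)}$, so $\|v-v_0\|_{H^1(\Omega)}\le Ch^{1/2}N_z$. Also $\|v_0\|_{H^1(\Lambda)}\le Ch^{1/2}N_z$ by \eqref{vertical}. \qed

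Let $\Sigma=\{|y|<6\}$.

\begin{lem}\label{lem-source}
For $|x-z|<1$ we have $|F|\le Ch^{1/2}N_z$. If $\Omega$ coincides with $\Omega_f$ in $Q_6$, then
\begin{equation}\label{local}
|F|\le ChN_z\quad\mbox{for }|x-z|<1,\qquad
\|u-Z\|_{L^2(\Omega\cap\Sigma\cap\{|x-z|<1\})}\le Ch^{1/2}N_z .
\end{equation}
\end{lem}

\pf For $\varphi\in C_c^\infty(Q_4)$ let $\varphi_e(x,y)=\varphi(x,y)+\varphi(x,-y)$. By \eqref{weak} and an integration by parts over $\{y>h\}$,
$$\jp{\mathcal T,\varphi}=\int_\Omega u\Delta\varphi_e+\nabla u\cdot\nabla\varphi_e
=-\int u(x,h)\,\partial_y\varphi_e(x,h)\,dx+\int_\Lambda u\Delta\varphi_e+\nabla u\cdot\nabla\varphi_e .$$
We have $\partial_y\varphi_e(x,0)=0$ and $|\Lambda\cap Q_4|\le Ch$. Therefore $|\jp{\mathcal T,\varphi}|\le Ch^{1/2}N_z\|\varphi\|_{C^2}$. In the case of a graph, Lemma \ref{lem-layer} gives the two bounds
$$|\jp{\mathcal T,\varphi}|\le ChN_z\|\varphi\|_{C^2},\qquad |\jp{\mathcal T,\varphi}|\le Ch^{1/2}N_z\|\varphi\|_{H^2}.$$
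Taking for $\varphi$ a translate of $\vartheta$ proves the estimates of $F$.

Convolution with $K$ maps $L^2$ into $H^2$. By \eqref{defZ} and duality, $W-Z$ is thus $O(h^{1/2}N_z)$ in $L^2(\Sigma\cap\{|x-z|<1\})$. There $W=u$ for $y>h$. On the remaining part, which lies in $\Lambda$, we use Lemma \ref{lem-layer} and the bound $|Z|\le CN_z$. \qed

\begin{prop}\label{prop-weighted}
Suppose that $\Omega$ coincides with $\Omega_f$ outside a bounded set, and that $|f(x)|\le\eta\jp{x}^{-1/2}$ for large $|x|$. If $\eta\le\eta_0(n)$, there are a ball $\mathcal B$ and a constant $C_u$ such that
$$\|\omega\jp{x}^{1/2}\jp{y}F\|\le C\eta\|\omega Z\|_{L^2(\Sigma)}+C_u\sup_{\mathcal B}\omega$$
for every positive weight $\omega$ with $|\nabla\ln\omega|\le2$. The constant $C$ depends only on $n$.
\end{prop}

\pf By monotone convergence we may assume that $\omega$ is bounded. Take $\delta=\eta\jp{x}^{-1/2}$. Square \eqref{local}, multiply by $\omega(z,0)^2$, and integrate over all large $z$. Up to terms bounded by $C_u\sup_{\mathcal B}\omega$, this yields
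$$\|\omega\jp{x}^{1/2}\jp{y}F\|\le C\eta\|\omega u\|_{L^2(\Omega\cap\Sigma)},\qquad
\|\omega(u-Z)\|_{L^2(\Omega\cap\Sigma)}\le C\eta^{1/2}\|\omega u\|_{L^2(\Omega\cap\Sigma)} .$$
For small $\eta$, the second inequality allows us to replace $u$ by $Z$ in the first. \qed

The next lemma shows how much decay of $F$ is enough. Here and below,
$$c_\xi(y)=\cosh\big(y\sqrt{|\xi|^2-1}\big),$$
which is an entire function of $\xi$.

\begin{lem}\label{lem-unique}
Let $p$ be a gauge with $I(p)=\infty$. If $e^{p(|x|)}F\in L^2(\R^n)$, then $u=0$.
\end{lem}

\pf Choose $H$ such that $F=0$ and $Z=u$ for $y>H$. The Fourier transform in $x$ satisfies $\partial_y^2\hat Z+(1-|\xi|^2)\hat Z=\hat F$, and $\hat Z(\xi,\cdot)\in L^2(\R)$ for almost every $\xi$. Put
$$g(\xi)=\int_{-H}^H\hat F(\xi,y)c_\xi(y)\,dy .$$
For almost every $|\xi|<1$, square integrability forces $\hat Z=0$ for $|y|>H$, and hence $g(\xi)=0$. For $|\xi|>1$ and $y>H$ we have $\hat Z=-ge^{-\mu y}/(2\mu)$, where $\mu=\sqrt{|\xi|^2-1}$. So it suffices to prove that $g\equiv0$. Then $u=0$ for $y>H$, and $u=0$ in $\Omega$ by analyticity.

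Since $p(e^\tau)$ is convex and $I(p)=\infty$, we have $p(r)/\ln r\to\infty$. The sequence $M_\nu=\sup_{r\ge1}r^\nu e^{-p(r)/2}$ is therefore finite. It is logarithmically convex, and $\nu!\le C^{\nu+1} M_\nu$ because $p(\nu)\le\nu p(1)$. By the Cauchy--Schwarz inequality, $\||x|^\nu F\|_{L^1}\le CM_\nu$. Leibniz's rule now gives $|\partial^\alpha g|\le C^{|\alpha|+1}M_{|\alpha|}$ on each compact set.

Given $r\ge1$, let $\nu$ be the integer part of a slope of the convex function $p(e^\tau)/2$ at $\tau=\ln r$. Then $M_\nu\le r^{\nu+1}e^{-p(r)/2}$. It follows that
$$\int_1^\infty\ln\Big(\sup_\nu\frac{r^\nu}{M_\nu}\Big)\frac{dr}{r^2}\ge\int_1^\infty\Big(\frac{p(r)}2-\ln r\Big)\frac{dr}{r^2}=\infty .$$
By the Denjoy--Carleman theorem \cite[Theorem 19.11]{rudin}, \cite[Theorem 1.3.8]{hormander}, the divergence of this integral implies that a function on an interval with these derivative bounds vanishes identically if it vanishes to infinite order at one point. We apply this on each line through the origin. \qed

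\section{Absence of trapped modes}\label{sec-abs}

\subsection{Preliminaries}

Let $a\in(0,1/9]$ be a constant, to be fixed in terms of $n$. For $\sigma>0$ define
$$r=(a^{-2}+|X|^2)^{1/2},\qquad \Phi=\frac{ar}{1+\sigma r},\qquad \gamma=\frac a{r(1+\sigma r)^2},\qquad \frac1L=r\gamma+\frac8r .$$
The function $\Phi$ is bounded, and it increases to $ar$ as $\sigma\to0$. Direct differentiation gives
\begin{equation}\label{Lprops}
\nabla\Phi=\gamma X,\qquad|\nabla\Phi|\le\frac1L,\qquad1\le L\le\frac r8,\qquad|\nabla L|\le\frac{2L}r\le\frac14 .
\end{equation}
No constant in this section depends on $\sigma$.

\begin{lem}\label{lem-carleman}
If $a$ is small enough, then $\|e^\Phi w\|\le C\|e^\Phi(rL)^{1/2}(\Delta+1)w\|$ for all $w\in H^2(\R^n)$.
\end{lem}

\pf Since $\Phi$ is bounded and $(rL)^{1/2}\le r$, the commutator with a cut-off $\chi(X/R)$ tends to zero in the norm on the right. So we may take $w\in C_c^\infty$ and real. Let $v=e^\Phi w$, $D=X\cdot\nabla$ and $A=D+n/2$. Then
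$$g:=e^\Phi(\Delta+1)w=\Delta v+(1+|\nabla\Phi|^2)v-2\gamma Av-(D\gamma)v .$$
We have $\jp{\Delta v,Av}=-\|\nabla v\|^2$, and $\jp{\beta v,Av}=-\frac12\int(D\beta)v^2$ for any smooth $\beta$. Hence
\begin{align*}
\jp{g,Av}&=-\|\nabla v\|^2-2\|\gamma^{1/2}Av\|^2+\frac12\int\big(D^2\gamma-D|\nabla\Phi|^2\big)v^2,\\
\jp{g,v}&=-\|\nabla v\|^2+\int(1+|\nabla\Phi|^2)v^2 .
\end{align*}
Moreover $|D^2\gamma|+\big|D|\nabla\Phi|^2\big|\le Ca^2$. For small $a$ the two identities give
$$J^2:=\|v\|^2+\|\nabla v\|^2+\|\gamma^{1/2}Av\|^2\le C|\jp{g,Av}|+C|\jp{g,v}| .$$
As $1/(rL)=\gamma+8/r^2$, we have $\|(rL)^{-1/2}Av\|\le CJ$. Thus $J^2\le C\|(rL)^{1/2}g\|J$. \qed

\begin{lem}\label{lem-parametrix}
For every $\lambda\ge1$ there are distributions $G_\lambda$ and $E_\lambda$, supported in $\{|X|<\lambda\}$, such that $(\Delta+1)G_\lambda=\delta_0+E_\lambda$ and
\begin{align*}
\|G_\lambda*g\|_{L^2(\Sigma)}&\le C\lambda^{1/2}\|\jp yg\|,&\|G_\lambda*g\|&\le C\lambda^{3/4}\|\jp yg\|,\\
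\|E_\lambda*g\|_{L^2(\Sigma)}&\le C\lambda^{-1/4}\|g\|,&\|E_\lambda*g\|&\le C\lambda^{-1/4}\|\jp yg\| .
\end{align*}
\end{lem}

\pf Let $\zeta=(\xi,\zeta_n)$ be dual to $X$. Multiply the inverse Fourier transform of $(1-|\zeta|^2+i/\lambda)^{-1}$ by $\chi(X/\lambda)$, where $\chi$ is a cut-off in the unit ball with $\chi(0)=1$. This defines $G_\lambda$, and
$$\hat G_\lambda(\zeta)=\int\frac{\rho(w)\,dw}{1-|\zeta-w/\lambda|^2+i/\lambda}$$
for a Schwartz function $\rho$ with integral one. Put $d(\zeta)=|1-|\zeta|^2|+1/\lambda$. We have
$$\big||\zeta-w/\lambda|^2-|\zeta|^2\big|\le C\lambda^{-1}\jp\zeta\jp w^2\le Cd(\zeta)\jp w^2 .$$
With the two points interchanged, this gives $d(\zeta)\le Cd(\zeta-w/\lambda)\jp w^2$. Consequently
$$|\hat G_\lambda|\le C/d,\qquad |\hat E_\lambda|=|(1-|\zeta|^2)\hat G_\lambda-1|\le C\lambda^{-1}\jp\zeta/d .$$
The integral $\int_\R(|t^2-b|+1)^{-1}dt$ is bounded uniformly in $b\in\R$. In the region $|\zeta|\le2$ we substitute $\zeta_n=\lambda^{-1/2}t$, and elsewhere we use $d\ge c\jp\zeta^2$. We obtain, uniformly in $\xi$,
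$$\int|\hat G_\lambda|\,d\zeta_n\le C\lambda^{1/2},\qquad\int|\hat G_\lambda|^2d\zeta_n\le C\lambda^{3/2},\qquad\int|\hat E_\lambda|^2d\zeta_n\le C\lambda^{-1/2}.$$
The four bounds now follow from Plancherel's theorem, since $\|g\|_{L^1_yL^2_x}\le C\|\jp yg\|$ and $\|g\|_{L^2(\Sigma)}\le C\|g\|_{L^\infty_yL^2_x}$. \qed

\subsection{Weighted estimates for sources near a plane}

\begin{prop}\label{prop-slab}
Let $Z\in H^2(\R^n)$ and $F=(\Delta+1)Z$. For $J\ge1$ put $L_J=\min(L,J)$. Then, with $C$ independent of $J$,
\begin{align}
\|e^\Phi L_J^{1/4}Z\|_{L^2(\Sigma)}&\le C\|e^\Phi L_J^{3/4}\jp yF\|+C\|e^\Phi Z\|,\label{trace}\\
\|e^\Phi Z\|&\le C\|e^\Phi r^{1/2}L^{1/4}\jp yF\| .\label{carl}
\end{align}
\end{prop}

\pf Let $\lambda(X)$ denote either $L$ or $L_J$. Choose a maximal family of disjoint balls $B(X_j,\lambda_j/4)$, where $\lambda_j=\lambda(X_j)$. By \eqref{Lprops}, the balls $B(X_j,\lambda_j)$ cover $\R^n$ and the balls $B_j=B(X_j,2\lambda_j)$ have bounded overlap. On each $B_j$, the functions $\lambda$, $r$ and $e^\Phi$ are comparable to their values at $X_j$. Partition $\R^n$ into measurable sets $P_j\subset B(X_j,\lambda_j)$.

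Take $\lambda=L_J$. On $P_j$ we have
$$Z=G_{\lambda_j}*(1_{B_j}F)-E_{\lambda_j}*(1_{B_j}Z).$$
We apply the two estimates on $\Sigma$ in Lemma \ref{lem-parametrix}, multiply by $e^{\Phi(X_j)}\lambda_j^{1/4}$, and sum the squares. This proves \eqref{trace}.

Now take $\lambda=L$, and assume that the right side of \eqref{carl} is finite. Put $Z_1=\sum_jG_{\lambda_j}*(1_{P_j}F)$. Its $j$-th term is supported in $B_j$, and
$$(\Delta+1)(Z-Z_1)=-\sum_jE_{\lambda_j}*(1_{P_j}F).$$
The other two estimates of Lemma \ref{lem-parametrix} give
$$\|e^\Phi Z_1\|\le C\|e^\Phi L^{3/4}\jp yF\|,\qquad\|e^\Phi(rL)^{1/2}(\Delta+1)(Z-Z_1)\|\le C\|e^\Phi r^{1/2}L^{1/4}\jp yF\| .$$
In particular $Z-Z_1\in H^2$. Lemma \ref{lem-carleman} and the bound $L\le r$ prove \eqref{carl}. \qed

\subsection{The uniqueness theorems}

\begin{thm}\label{thm-graph}
For each $n\ge2$ there is $c_n>0$ with the following property. Let $f$ be bounded and upper semicontinuous, and let $\Omega$ be a connected open set that coincides with $\Omega_f$ outside a bounded set. If
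$$\limsup_{|x|\to\infty}|x|^{1/2}|f(x)|<c_nk^{-3/2},$$
then $\Omega$ has no trapped mode at the wavenumber $k$. In particular, the Neumann Laplacian in $\Omega$ has no positive eigenvalue if $f=o(|x|^{-1/2})$.
\end{thm}

\pf Suppose that $u$ is a trapped mode, and let $\eta=c_n$ be small. We apply Proposition \ref{prop-weighted} with $\omega=e^\Phi L_J^{1/4}$ and with $\omega=e^\Phi L^{1/4}$. These weights are bounded on $\mathcal B$ uniformly in $\sigma$ and $J$. Also $r\le C\jp x$ on the support of $F$, outside a fixed ball. Hence
\begin{equation}\label{Fbound}
\|\omega r^{1/2}\jp yF\|\le C\eta\|\omega Z\|_{L^2(\Sigma)}+C_u ,
\end{equation}
where $C_u$ does not depend on $\sigma$ or $J$.

The first weight is bounded, so the right side of \eqref{Fbound} is finite for it. We insert \eqref{Fbound} into \eqref{trace}, absorb the small term, and let $J\to\infty$. This gives
$$\|e^\Phi L^{1/4}Z\|_{L^2(\Sigma)}\le C\|e^\Phi Z\|+C_u .$$
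By \eqref{carl} and \eqref{Fbound} for the second weight, $\|e^\Phi Z\|\le C\eta\|e^\Phi Z\|+C_u$. The left side is finite, so it is bounded uniformly in $\sigma$. Then so is $\|e^\Phi F\|$, by the last display and \eqref{Fbound}. Letting $\sigma\to0$, we find $e^{a|x|}F\in L^2$. Lemma \ref{lem-unique} with $p(s)=as$ yields $u=0$, a contradiction. \qed

\begin{thm}\label{thm-general}
Let $p$ be a gauge with $I(p)=\infty$. If a connected open set $\Omega$ satisfies \eqref{sandwich} with $\delta(x)=Ce^{-p(|x|)}$, then it has no trapped mode at any wavenumber.
\end{thm}

\pf By subadditivity, $h\le C'e^{-p(|z|)}$. The first bound of Lemma \ref{lem-source} and $\int N_z^2dz<\infty$ imply that $e^{p(|x|)/2}F\in L^2$. Apply Lemma \ref{lem-unique} to the gauge $p/2$. \qed

\section{Non-radiating sources in the half-space}\label{sec-flat}

Let $\Pi=\{y>0\}$, $b_0=b_\Pi$ and $\Pi_z=\Pi\cap\{|x-z|<1\}$. Fix a gauge $p$ with $I(p)<\infty$ and $p(r)\ge\ln(1+r)$. Fix also a bounded positive weight $\varpi$ on $\R^m$ such that
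\begin{equation}\label{temperate}
\varpi(x+z)\le C_0e^{C_0p(|z|)}\varpi(x).
\end{equation}
The constants in this section depend on $\varpi$ only through $C_0$.

Let $\mathcal V$ be the space of real functions with finite norm $\sup_z\varpi(z)^{-1}\|v\|_{H^1(\Pi_z)}$. Let $\mathcal D$ be the space of real data $\ell=(\ell_0,\ell',\ell_n)$, with values in $\R\times\R^m\times\R$ and support in $0\le y\le1$, normed by $\sup_z\varpi(z)^{-1}\|\ell\|_{L^2(\Pi_z)}$. They act on $H^1$ functions with bounded support by
$$\ell(\varphi)=\int_\Pi\ell_0\varphi+\ell'\cdot\nabla_x\varphi+\ell_n\partial_y\varphi .$$
For $g\in\varpi L^\infty(\R^m)$ we write $[g]=(g,0,(y-1)g)\in\mathcal D$, so that $[g](\varphi)=\int g(x)\varphi(x,0)\,dx$.

Lemma \ref{lem-cutoff} in the appendix provides a sequence $M_\nu$ and even cut-offs $\psi$ and $\tilde\psi$ whose derivatives of order $\nu$ are bounded by $C^{\nu+1}M_\nu$. We choose $\psi=1$ for $|\xi|\le9/8$ and $\psi=0$ for $|\xi|\ge5/4$. We choose $\tilde\psi=1$ for $|\xi|\le5/4$ and $\tilde\psi=0$ for $|\xi|\ge2$. For compactly supported $\ell$, define
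\begin{equation}\label{defR}
\widehat{\tilde{\mathcal R}\ell}(\xi)=\tilde\psi(\xi)\,\ell\big(e^{-i\xi\cdot x}c_\xi(y)\big),\qquad\mathcal R\ell=\psi(D)\tilde{\mathcal R}\ell ,
\end{equation}
where $\psi(D)$ is the Fourier multiplier in $x$. Note that $\mathcal R[g]=\psi(D)g$. The function $\mathcal R\ell$ contains the part of the source that radiates.

\begin{lem}\label{lem-flat}
The operators $\mathcal R$ and $\tilde{\mathcal R}$ extend boundedly from $\mathcal D$ to $\varpi L^\infty$, and there is a bounded operator $\mathcal S:\mathcal D\to\mathcal V$ such that
$$b_0(\mathcal S\ell,\varphi)=\ell(\varphi)-[\mathcal R\ell](\varphi)$$
for all $\varphi\in H^1(\Pi)$ with bounded support. If $\ell$ is supported in $\Pi_0$, then for every $A$
\begin{equation}\label{offdiag}
\|\mathcal S\ell\|_{H^1(\Pi_z)}+|\mathcal R\ell(z)|+|\tilde{\mathcal R}\ell(z)|\le C_Ae^{-Ap(|z|)}\|\ell\|_{L^2}.
\end{equation}
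All three operators commute with translations in $x$.
\end{lem}

\pf Let $\ell$ be supported in $\Pi_0$, and take the Fourier transform in $x$. Solve the initial value problem
$$w'=j+\hat\ell_n,\qquad j'=(|\xi|^2-1)w-\hat\ell_0+i\xi\cdot\hat\ell',\qquad w(1)=j(1)=0$$
on $0<y<1$, and put $w=0$ for $y>1$. Then $w$ is an entire function of $\xi$ with values in $H^1(0,\infty)$. For every $\theta\in H^1(0,1)$,
$$\int_0^1w'\theta'+(|\xi|^2-1)w\theta=\ell(e^{-i\xi\cdot x}\theta)-j(0)\theta(0).$$
The left side vanishes for $\theta=c_\xi$, so $j(0)=\ell(e^{-i\xi\cdot x}c_\xi)$. Therefore the function $v_1$ with $\hat v_1=\psi w$ satisfies $b_0(v_1,\cdot)=\psi(D)\ell-[\mathcal R\ell]$.

For the remaining frequencies, reflect $\ell$ evenly to an element of $H^{-1}(\R^n)$ and apply the multiplier $(1-\psi(\xi))/(|\zeta|^2-1)$. This gives $v_2\in H^1$ with $b_0(v_2,\cdot)=(1-\psi(D))\ell$. Set $\mathcal S\ell=v_1+v_2$.

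By Cauchy's estimates and Leibniz's rule, the $\xi$-derivatives of order $\nu$ of the last multiplier are bounded by $C^{\nu+1}M_\nu\jp\zeta^{-2}$. Those of $\psi w$, $\psi j(0)$ and $\tilde\psi j(0)$ are bounded by $C^{\nu+1}M_\nu\|\ell\|_{L^2}$. Hence the left side of \eqref{offdiag} is at most $C^{\nu+1}M_\nu\jp z^{-\nu}\|\ell\|_{L^2}$ for every $\nu$. Now \eqref{offdiag} follows from \eqref{optimize}.

A general $\ell$ is a sum of pieces supported in translates of $\Pi_0$. The resulting series converge and obey the stated bounds, by \eqref{temperate} and \eqref{offdiag} with $A$ large. \qed

\section{Trapped modes over a graph}\label{sec-graph}

Write $x=(x_1,x')$, where $x'$ is absent if $n=2$. For a large parameter $T\ge12$ put
$$q=T+|x'|^2-ix_1,\qquad\varpi=|q|^{-n-1/2}.$$
Then $|q|\ge T$, $|q|\ge c\jp x$ and $|\nabla q|\le C|q|^{1/2}$. The weight $\varpi$ belongs to $L^2(\R^m)$, and it satisfies \eqref{temperate} with $p(r)=\ln(1+r)$. All constants in this section are independent of $T$.

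\subsection{An evanescent wave near the cut-off}

\begin{lem}\label{lem-beam}
There is a solution $u_0=\Re(e^{ix_1}B)\in H^2(\{y>-1\})$ of the Helmholtz equation such that $B(x,0)=q^{-n}$ and
$$|\partial_X^\alpha B|\le C|q|^{-n-|\alpha|/2}\qquad\mbox{for }|y|\le1,\ |\alpha|\le2 .$$
\end{lem}

\pf Let $\mu=\sqrt{t(2+t+|w|^2)}$ and
$$B=\frac{(4\pi)^{-(m-1)/2}}{(n-1)!}\int_0^\infty\!\!\int_{\R^{m-1}}t^{n-1}e^{-tT-|w|^2/4}\,e^{itx_1+i\sqrt t\,w\cdot x'-y\mu}\,dw\,dt .$$
The integral converges for $y\ge-1$, because $\mu\le1+3t+|w|^2/8$. At $y=0$ it equals $q^{-n}$. Since $(1+t)^2+t|w|^2-\mu^2=1$, the function $e^{ix_1}B$ solves the Helmholtz equation. By Plancherel's theorem in $x$ and $\mu\ge\sqrt t$, the square of its $H^2$ norm is bounded by the integral of $t^{2n-2-m/2}e^{-tT-|w|^2/4}$ against a polynomial in $t$ and $|w|$. This is finite.

Decompose the $t$-integral by a smooth partition of unity into pieces $\lambda\le t\le4\lambda$, with $\lambda\in2^{\Z}$. After the substitution $t=\lambda\tau$, a piece of $\partial^\alpha B$ is a Fourier transform in $(\tau,w)$, evaluated at $(\lambda x_1,\sqrt\lambda\,x')$. The function being transformed has Schwartz seminorms $O(\lambda^{n+|\alpha|/2}e^{-\lambda T/2})$. So the piece is at most $C_J\lambda^{n+|\alpha|/2}(1+\lambda|q|)^{-J}$ for every $J$. Summing over $\lambda$ gives the estimate. \qed

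\subsection{The linearized problem}

Put $E=ie^{ix_1}q^{-n}$, so that $\Re E$ is the leading part of $\partial_1u_0$ on $y=0$. The next lemma shows that a profile can cancel an arbitrary radiating source, up to a small error.

\begin{lem}\label{lem-inverse}
There are linear maps $\ell\mapsto v\in\mathcal V$, $\ell\mapsto f$ and $\ell\mapsto e\in\varpi L^\infty$ on $\mathcal D$ such that
$$b_0(v,\cdot)+[\partial_1f\,\Re E]=\ell+[e],$$
$$\|v\|_{\mathcal V}\le C\|\ell\|_{\mathcal D},\qquad|\partial^\alpha f|\le C_\alpha|q|^{-1/2}\|\ell\|_{\mathcal D},\qquad|e|\le CT^{-1/2}\varpi\|\ell\|_{\mathcal D}.$$
The function $f$ is real, and its Fourier transform has compact support.
\end{lem}

\pf Let $\|\ell\|_{\mathcal D}=1$ and $\rho=\mathcal R\ell$. Take a smooth real $\theta$ with $\theta(s)+\theta(-s)=1$ and $\theta(s)=0$ for $s\le-1/2$. Put $\rho_+=\theta(D_1)\rho$. Then $\rho=2\Re\rho_+$, and the spectrum of $\rho_+$ lies in $\{\xi_1\ge-1/2,\ |\xi|\le5/4\}$. We can thus define $w=\partial_1^{-1}(e^{ix_1}\rho_+)$ by a smooth, compactly supported multiplier. The functions $\rho_+$ and $w$, and all their derivatives, are $O(\varpi)$. Set
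$$f=2\Re(2i\bar q^{\,n}w),\qquad g=2\Re(\rho_+E/\bar E),\qquad v=\mathcal S(\ell-[g]).$$
The assertions about $f$ and the bound on $v$ are clear.

Since $1/\bar E=ie^{ix_1}\bar q^{\,n}$, we have $\partial_1f=2\Re(2\rho_+/\bar E)+O(|q|^{-3/2})$. Multiplying by $\Re E=(E+\bar E)/2$, we get
$$\partial_1f\,\Re E=\rho+g+O(\varpi/T).$$
On the other hand, $b_0(v,\cdot)=\ell-[g]-[\rho]+[\psi(D)g]$ by Lemma \ref{lem-flat}. It remains to estimate $\psi(D)g$. Here
$$\rho_+E/\bar E=-(\bar q/q)^ne^{2ix_1}\rho_+ .$$
The spectrum of $e^{2ix_1}\rho_+$ lies in $\{\xi_1\ge3/2\}$, so $\psi(D)$ annihilates it. The factor $(\bar q/q)^n$ has Lipschitz constant $O(T^{-1/2})$. Its commutator with $\psi(D)$ therefore has norm $O(T^{-1/2})$ on $\varpi L^\infty$. \qed

\subsection{Sharpness of the exponent}

\begin{thm}\label{thm-example}
Let $n\ge2$ and $k>0$. For every sufficiently large $T$ there is a real analytic function $f$ with
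$$|\partial^\alpha f(x)|\le C_\alpha(T+|x_1|+|x'|^2)^{-1/2}\qquad\mbox{for all }\alpha,$$
such that $\Omega_f$ has a trapped mode at the wavenumber $k$. The constants $C_\alpha$ do not depend on $T$. In particular $f=O(|x|^{-1/2})$.
\end{thm}

\pf For $f$ small in $C^1$, the map $\Psi(x,y)=(x,\,y+f(x)\max(1-y,0))$ is bi-Lipschitz from $\Pi$ onto $\Omega_f$. Let $b_f$ be the pull-back of $b_{\Omega_f}$ by $\Psi$. The coefficients of $b_f-b_0$ vanish for $y>1$. For $y<1$ they are smooth functions of $(y,f,\nabla f)$ that vanish at $f=0$, $\nabla f=0$. By Green's formula, $u=u_0+v\circ\Psi^{-1}$ satisfies \eqref{weak} for test functions with bounded support if and only if
\begin{equation}\label{nonlinear}
b_f(v,\cdot)+\big[(\nabla f\cdot\nabla_xu_0-\partial_yu_0)(x,f(x))\big]=0 .
\end{equation}

Let $v$, $f$ and $e$ be associated with $\ell$ by Lemma \ref{lem-inverse}. Put $\ell_*=[\partial_yu_0(\cdot,0)]$, which is bounded in $\mathcal D$ by Lemma \ref{lem-beam}. Then \eqref{nonlinear} holds if $\ell=\ell_*-\mathcal N(\ell)$, where
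$$\mathcal N(\ell)=[e]+(b_f-b_0)(v,\cdot)+\big[\nabla f\cdot\nabla_xu_0(x,f)-\partial_1f\,\Re E\big]-\big[\partial_yu_0(x,f)-\partial_yu_0(x,0)\big].$$
By Lemma \ref{lem-beam}, the functions $\nabla_xu_0-(\Re E,0)$, $\partial_y\nabla_xu_0$ and $\partial_y^2u_0$ are $O(\varpi)$ for $|y|\le1$. Also $\|f\|_{C^1}\le CT^{-1/2}\|\ell\|_{\mathcal D}$. It follows that $\mathcal N(0)=0$ and that $\mathcal N$ has Lipschitz constant $O(T^{-1/2})$ on any fixed ball of $\mathcal D$. For large $T$, the contraction principle gives a solution $\ell$ that is bounded uniformly in $T$.

Since $\varpi\in L^2$, we have $u\in H^1(\Omega_f)$, and \eqref{weak} holds for all test functions by density. On a unit ball near the origin, $u=T^{-n}(\cos x_1+O(T^{-1/2}))$ in $L^2$. Hence $u\ne0$. \qed

\section{Trapped modes over an array of resonators}\label{sec-res}

\subsection{Asymptotics for a single resonator}

Let $\varepsilon>0$ be small and $t\in[1,3]$. Let $\Gamma\subset\R^m$ be the ball centered at the origin with measure $\kappa\varepsilon$, where $\kappa=(2\varepsilon)^n$. The resonator $D$ is the union of the neck $\Gamma\times[-\varepsilon,0]$ and the chamber $(-\varepsilon,\varepsilon)^m\times(-\varepsilon-t\varepsilon,-\varepsilon)$. Their volumes are $\kappa\varepsilon^2$ and $\kappa t/2$. We write $\bar\varphi$ for the mean of a real function $\varphi$ over the chamber. In this section, $o(1)$ refers to $\varepsilon\to0$ and is uniform in $t$.

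Let $B^+=\Pi\cap\{|X|<1/2\}$ and $O=B^+\cup D$. Let $\mathcal H$ consist of the functions in $H^1(O)$ that vanish on the hemisphere, and put $\mathcal H_0=\{\varphi\in\mathcal H:\bar\varphi=0\}$. For $\varphi\in\mathcal H_0$ we have
$$\|\varphi\|_{L^2(B^+)}\le\pi^{-1}\|\nabla\varphi\|_{L^2(B^+)},\qquad\|\varphi\|_{L^2(D)}\le C\varepsilon\|\nabla\varphi\|_{L^2(D)} .$$
The second bound follows from Poincar\'e's inequality in the chamber and from integration along vertical segments that join the neck to the chamber. Thus $b_O$ is coercive on $\mathcal H_0$, uniformly in $\varepsilon$ and $t$.

Let $\mathcal G$ be the radial Green's function of $B^+$. It vanishes on the hemisphere and satisfies $b_{B^+}(\mathcal G,\varphi)=\varphi(0)$ for smooth $\varphi$ that vanish there. Let $S$ be the half-shell $\Pi\cap\{1/4<|X|<1/3\}$.

\begin{lem}\label{lem-resonator}
\begin{enumerate}
\item[(1)] There are $U\in\mathcal H$ and a number $\mathsf m$ such that $b_O(U,\varphi)=\mathsf m\bar\varphi$ for all $\varphi\in\mathcal H$, and
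$$\mathsf m=1-t/2+o(1),\quad\bar U=1/\kappa,\quad\|U\|_{H^1(O)}\le C\kappa^{-1/2},\quad\|U-\mathcal G\|_{H^1(S)}=o(1).$$
\item[(2)] For $v\in C^1(\{|X|\le1/8\})$ there are $v'\in\mathcal H_0$ and a number $\mu$ such that
$$b_O(v',\varphi)+b_D(v,\varphi)=\mu\bar\varphi\quad\mbox{for all }\varphi\in\mathcal H,\qquad\|v'\|_{H^1(O)}+|\mu|\le o(1)\|v\|_{C^1}.$$
\end{enumerate}
For fixed $\varepsilon$, the numbers $\mathsf m,\mu$ and the restrictions of $U,v'$ to $S$ depend continuously on $t$ and $v$.
\end{lem}

\pf Let $e$ equal $0$ in $B^+$, $|y|/\varepsilon$ in the neck, and $1$ in the chamber. Then $\|e\|_{H^1}\le C\kappa^{1/2}$, and $\varphi-\bar\varphi e\in\mathcal H_0$ for all $\varphi\in\mathcal H$. Denote by $A_0\varphi$ and $A_1\varphi$ the means of $\varphi$ over the top and the bottom of the neck. A direct calculation gives
$$b_O(e/\kappa,\varphi)=-A_0\varphi+(1-t/2)\bar\varphi+\beta(\varphi),\qquad\beta(\varphi)=A_1\varphi-\bar\varphi-\kappa^{-1}\int_{\rm neck}e\varphi .$$
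Choose $s$ with $2(n+1)/n<s<2(n-1)/(n-2)$, where the upper bound is $\infty$ if $n=2$. We apply the trace inequality into $L^s$, and then H\"older's inequality, in $B^+$ and in the rescaled chamber. This gives
$$|A_0\varphi|\le C\varepsilon^{-(n+1)/s}\|\varphi\|_{H^1},\qquad|A_1\varphi-\bar\varphi|\le C\varepsilon^{1-n/2-2/s}\|\varphi\|_{H^1}.$$
The neck integral contributes at most $\varepsilon\kappa^{-1/2}\|\varphi\|_{L^2}$. So $A_0$ and $\beta$ have norms $o(\kappa^{-1/2})$.

Let $w\in\mathcal H_0$ solve $b_O(w,\cdot)=A_0-\beta$ on $\mathcal H_0$. Then $\|w\|_{H^1}=o(\kappa^{-1/2})$. Put $U=e/\kappa+w$. The functional $b_O(U,\cdot)$ vanishes on $\mathcal H_0$, so it equals $\mathsf m\bar\varphi$ with
$$\mathsf m=b_O(e/\kappa,e)+b_O(w,e)=1-t/2+o(1).$$

To compare $U$ with $\mathcal G$, let $g\in L^2(B^+)$ have norm one and vanish for $|X|<1/8$. Let $h$ vanish on the hemisphere and solve $b_{B^+}(h,\varphi)=\int g\varphi$. By reflection and interior regularity, $h$ is bounded in $C^1$ near the origin, and $h(0)=\int g\mathcal G$. Extend $h$ to $D$ as $h(x,0)(1-e)$. Then $h\in\mathcal H_0$, $\|h\|_{H^1(D)}\le C\kappa^{1/2}$ and $\beta(h)=O(\varepsilon^2)$. Hence
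$$\int gU=b_{B^+}(w,h)=A_0h-\beta(h)-b_D(w,h)=h(0)+o(1).$$
Thus $U-\mathcal G\to0$ in $L^2(B^+\cap\{|X|>1/8\})$. The even extension of this difference solves the Helmholtz equation for $1/8<|X|<1/2$, so it also tends to zero in $H^1(S)$. This proves (1).

For (2), solve $b_O(v',\cdot)=-b_D(v,\cdot)$ on $\mathcal H_0$ and put $\mu=b_O(v',e)+b_D(v,e)$. The estimate follows from $|D|=o(1)$. Finally, stretching the chamber transfers both problems to a fixed space, on which the forms and the data depend continuously on $t$. \qed

\subsection{Tuning of the array}

\begin{thm}\label{thm-resonators}
Let $n\ge2$, $k>0$, and let $p$ be a gauge with $I(p)<\infty$. There is a connected, locally Lipschitz domain $\Omega$ with
$$\{y>0\}\subset\Omega\subset\{y>-e^{-p(|x|)}\}$$
that has a trapped mode at the wavenumber $k$.
\end{thm}

\pf We may add $\ln(1+r)$ to $p$. At each point $j\in\Z^m$ of the boundary of $\Pi$ we attach a resonator $D_j$, with parameters $\varepsilon_j=\varepsilon_0e^{-p(|j|)}$ and $t_j\in[1,3]$. For small $\varepsilon_0$, the resulting domain $\Omega$ lies in the required layer, also after the rescaling to a given $k$. We shall determine the numbers $t_j$. A subscript $j$ refers to the resonator $D_j$.

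\medskip\noindent\emph{Step 1. An array of monopoles that does not radiate.} Let $\psi_0$ be a nonzero cut-off from Lemma \ref{lem-cutoff} with support in $|\xi|\le1/2$. Its inverse Fourier transform $\check\psi_0$ is $O(e^{-Ap(|x|)})$ for every $A$. By subadditivity, the weight
$$\varpi=e^{-np(|\cdot|)}*|\check\psi_0|^2$$
is comparable to $e^{-np(|x|)}$, and it satisfies \eqref{temperate}. Its spectrum lies in the unit ball. Put $c_j^0=(-1)^{j_1}\varpi(j)$. Poisson's formula gives
\begin{equation}\label{poisson}
\psi(D)\sum_jc_j^0\delta_j=0,\qquad\psi(D)\sum_jg(j)\delta_j=\psi(D)g ,
\end{equation}
the latter for every bounded $g$ with spectrum in $|\xi|\le2$. Indeed, all other contributions have frequencies of modulus at least $\pi-1>5/4$.

Let $\chi$ be a radial cut-off that equals one for $|X|\le1/4$ and zero for $|X|\ge1/3$. Put $\mathcal Cw=-2\nabla\chi\cdot\nabla w-w\Delta\chi$, which is supported in $\overline S$. Since $\partial_y\chi=0$ on $y=0$, we have
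\begin{equation}\label{cutting}
b_\Omega(\chi w,\varphi)=b_O(w,\chi\varphi)+\int_S(\mathcal Cw)\varphi .
\end{equation}
Let $\sigma_j$ be the translate of $\mathcal C\mathcal G$ to $j$, regarded as the element $(\sigma_j,0,0)$ of $\mathcal D$. The same identity in $\Pi$, with $w=\mathcal G$ and $\varphi=e^{-i\xi\cdot x}c_\xi(y)$, shows that $\int(\mathcal C\mathcal G)\varphi=-1$. Therefore $\mathcal R\sigma_j=-\psi(D)\delta_j$.

\medskip\noindent\emph{Step 2. An approximate solution.} Let $F=\sum_jF_j$, where $F_j\in L^2(S_j)$ has norm at most $\gamma_0\varpi(j)$. Put
$$c_j=c_j^0-(\tilde{\mathcal R}F)(j).$$
We fix $\gamma_0$, independently of $\varepsilon_0$, so small that $1/2\le c_j/c_j^0\le3/2$. By \eqref{defR} and \eqref{poisson}, $\mathcal R(F-\sum c_j\sigma_j)=0$. Hence $v=\mathcal S(F-\sum c_j\sigma_j)$ satisfies
$$b_0(v,\varphi)=\int\Big(F-\sum c_j\sigma_j\Big)\varphi .$$
The even extension of $v$ solves the Helmholtz equation within distance $1/4$ of each $j$. Its $C^1$ norm within distance $1/8$ is thus $O(\varpi(j))$. We use this extension in $D_j$, and let $v_j'$ and $\mu_j$ be given by Lemma \ref{lem-resonator}(2). Set
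$$u=v+\sum_j\chi_j\,(c_jU_j+v_j').$$
This function belongs to $H^1(\Omega)$, because
$$\sum_j\frac{c_j^2}{\kappa_j}\le C\varepsilon_0^{-n}\sum_je^{-np(|j|)}<\infty .$$
It is nonzero for small $\varepsilon_0$, since its mean over the chamber at the origin is $c_0/\kappa_0+O(1)$. By \eqref{cutting} and Lemma \ref{lem-resonator},
\begin{equation}\label{residual}
b_\Omega(u,\varphi)=\sum_j\int_{S_j}(F_j+\mathcal E_j)\varphi+\sum_jc_j^0d_j\,\bar\varphi_j
\end{equation}
for all $\varphi$ with bounded support, where
$$\mathcal E_j=c_j(\mathcal C_jU_j-\sigma_j)+\mathcal C_jv_j',\qquad d_j=\frac{c_j\mathsf m_j+\mu_j}{c_j^0}.$$
As $\varepsilon_0\to0$, we have
$$\|\mathcal E_j\|_{L^2}\le o(1)\varpi(j),\qquad d_j=\frac{c_j}{c_j^0}\Big(1-\frac{t_j}2\Big)+o(1),$$
uniformly in $j$, $F$ and $t$. Fix $\varepsilon_0$ so small that $\|\mathcal E_j\|_{L^2}\le\gamma_0\varpi(j)$, that $d_j>0$ when $t_j=1$, and that $d_j<0$ when $t_j=3$.

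\medskip\noindent\emph{Step 3. The fixed point.} The set of all $(F_j,t_j)_{j\in\Z^m}$ is a product of balls and intervals. We give each ball its weak topology, so that the product is compact, convex and metrizable. Consider the self-map
$$F_j\mapsto-\mathcal E_j,\qquad t_j\mapsto\max\big(1,\min(3,t_j+d_j)\big).$$
Along a convergent sequence, \eqref{offdiag} and dominated convergence show that each $c_j$ converges and that $v$ converges weakly in $H^1_{\rm loc}$. By interior regularity, $v$ then converges in $C^1$ near each $j$. So the map is continuous, by the last assertion of Lemma \ref{lem-resonator}.

The Schauder--Tychonoff theorem gives a fixed point. The signs of $d_j$ exclude $t_j=1$ and $t_j=3$, and therefore $d_j=0$ for all $j$. The right side of \eqref{residual} vanishes, and $u$ is a trapped mode. \qed

\section{A discussion on the two thresholds}

The gap between the two thresholds reflects what the roughness can do at a fixed frequency. By Lemma \ref{lem-source}, a graph of height $h$ acts on the field as a source of strength $O(h)$. Grazing waves amplify a source of length $\lambda$ by the factor $\lambda^{1/2}$ of Lemma \ref{lem-parametrix}, and the two effects balance at $h=|x|^{-1/2}$. A tuned resonator, in contrast, can supply a monopole of any fixed strength however small it is. The price is the field enhancement $1/\kappa$ in its chamber. Finite energy then forces the monopole strengths to decay at least like $\kappa_j^{1/2}$. A sequence that does not radiate has a spectral gap, and quasi-analyticity limits how fast such a sequence can decay.

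We have not determined the best constant $c_n$ in Theorem \ref{thm-graph}. The profile in Theorem \ref{thm-example} belongs to $L^s(\R^{n-1})$ for every $s>n$. We do not know whether the condition $\sup_{|z|\le1}|f(\cdot+z)|\in L^n(\R^{n-1})$ excludes trapped modes.

\appendix
\section{Construction of the cut-off functions}

The following is a standard construction in the theory of Beurling classes \cite{bjorck}.

\begin{lem}\label{lem-cutoff}
Let $p$ be an unbounded gauge with $I(p)<\infty$. There is a logarithmically convex sequence $M_\nu$, with $M_0=1$ and $\nu!\le C^\nu M_\nu$, which has the following properties.
\begin{enumerate}
\item[(1)] For any two concentric balls of different radii about the origin, there is an even real function $\psi$ that equals one on the smaller ball, is supported in the larger, and satisfies $|\partial^\alpha\psi|\le C^{|\alpha|+1}M_{|\alpha|}$.
\item[(2)] For all $A,C\ge1$ there is $C'$ such that
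\begin{equation}\label{optimize}
\inf_\nu C^\nu M_\nu r^{-\nu}\le C'e^{-Ap(r)},\qquad r\ge1 .
\end{equation}
\end{enumerate}
\end{lem}

\pf Choose a positive, continuous, increasing function $\lambda(r)\to\infty$ with $\int_1^\infty\lambda p\,r^{-2}dr<\infty$. Put $m_\nu=\inf\{r\ge1:\lambda(r)p(r)\ge\nu\}$ and $M_\nu=m_1\cdots m_\nu$. For $r\ge1$, the number $\nu(r)$ of indices with $m_\nu\le r$ is the integer part of $\lambda(r)p(r)$. Hence
$$\sum_\nu\frac1{m_\nu}=\int_1^\infty\frac{\nu(r)}{r^2}\,dr<\infty .$$
As $m_\nu$ is increasing, it follows that $\nu\le Cm_\nu$.

For (1), take a ball of intermediate radius. Convolve its indicator function successively with the rescalings, to radius $c/m_\nu$, of a fixed radial mollifier, where $c$ is small. The limit exists because $\sum1/m_\nu<\infty$, and it has the required support. Letting one derivative fall on each of the first $|\alpha|$ mollifiers gives the bound; see \cite[Section 1.4]{hormander}.

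For (2), let $r$ be large and take $\nu=\nu(r/(eC))$. Then $C^\nu M_\nu r^{-\nu}\le e^{-\nu}$. By concavity, $\nu\ge\lambda(r/(eC))\,p(r)/(eC)-1\ge Ap(r)$. \qed

\end{document}
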